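\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\VV{\mathbb{V}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\fr{\mathfrak{r}}
\def\CH{\mathrm{CH}}
\def\AJ{\mathrm{AJ}}
\def\cl{\mathrm{cl}}
\def\sing{\mathrm{sing}}
\def\Lim{\mathrm{lim}}

\begin{document}

\title{A short ride on the $K$-theory elevator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of del \'Angel et al.\ that computes the limit of a higher normal function from the singular fiber. Semistable reduction, regulator currents and the Clemens--Schmid sequence are replaced by a pointwise estimate for smooth forms on the nearby fibers.
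\end{abstract}

\maketitle

{\it The way up and the way down are one and the same.} -- Heraclitus

\tableofcontents

\section{\bf Introduction}

This note concerns the value of a higher normal function at a point where the underlying family degenerates. Let $\bar\pi:\cX\to\cS$ be a proper dominant morphism of smooth quasi-projective complex varieties, with $\dim\cX=d$ and $\dim\cS=1$. Write $X_s$ for its fibers, fix $0\in\cS$, and suppose that the restriction $\pi:\cX^*=\cX\setminus X_0\to\cS^*=\cS\setminus\{0\}$ is smooth. The fiberwise Abel--Jacobi invariants of a higher Chow cycle $\Xi^*\in\CH^p(\cX^*,r)$, $r>0$, form an admissible normal function $\nu$.

The main theorem of del \'Angel, Doran, Iyer, Kerr, Lewis, M\"uller-Stach and Patel \cite[Thm.~5.2]{dA} says two things about $\nu$. If the cohomology class of $\Xi^*$ has no residue along $X_0$, then $\nu$ has a limit at $0$, and the limit is monodromy invariant. If $\Xi^*$ extends over $\cX$, then the limit comes from the Abel--Jacobi invariant of its specialization to the motivic cohomology of $X_0$. Nothing is assumed about the singularities of $X_0$ or the monodromy. The second assertion is what allows one to ``go up'' to the higher $K$-theory of the strata of $X_0$; see \cite{Sk,Ma} for later uses of this procedure.

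For ordinary cycles in a semistable family the limit formula is due to Green, Griffiths and Kerr \cite{GGK}, and its analogue for higher cycles was stated in \cite[Prop.~6.2]{DK}. The proof in \cite{dA} first treats the semistable case, by pairing the regulator currents of \cite{KLM,KL} with logarithmic test forms in the calculus of currents of intersection type. It then compares $\cX$ with a semistable model, using the Clemens--Schmid sequence and the Abel--Jacobi map on motivic homology to dispose of the discrepancy.

Our argument (Theorem \ref{main}) runs as follows. Near $X_0$ the regulator of the cycle is represented by a single smooth form. Subtract a closed form that represents its Abel--Jacobi invariant on $X_0$. What is left can be chosen so that its restriction to $X_s$ has size $O(|s|^\epsilon)$ at every point. Test classes from the canonical extension grow only logarithmically, so by the Cauchy--Schwarz inequality the remainder contributes nothing to the limit. The estimate is insensitive to the multiplicities of $X_0$, which is why no semistable model is needed.

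Besides resolution of singularities, we quote three standard inputs, stated as (S), (H) and (R) in \S\ref{S3}: Schmid's theorems on a single variation of pure Hodge structure, Deligne's mixed Hodge theory, and the compatibility of the regulator with pullback. Neither mixed Hodge modules nor the local invariant cycle theorem enter the proof.

Several of the ideas are old. The use of Deligne cohomology and truncated de Rham complexes to extend normal functions goes back to Zucker \cite{Zu} and El Zein--Zucker \cite{EZ}, whose work on ordinary cycles is the closest in method to ours. The exact sequence in Lemma \ref{ideal} is well known (cf.~\cite{Fr}). The relation among the $dx_i/x_i$ used in Lemma \ref{small} is the one that defines Steenbrink's relative logarithmic complex \cite{St}. Our contribution is to turn that relation into an estimate, and to derive both halves of the theorem from it. Two examples are given in \S\ref{S2} for orientation, and the proof occupies \S\ref{S4}.

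Throughout, cycle groups have $\QQ$-coefficients, sheaves are analytic, and
\[
n:=2p-r-1 .
\]
We fix a disk $\Delta\subset\cS$ about $0$ with coordinate $s$, and put $U=\bar\pi^{-1}(\Delta)$ and $U^*=U\setminus X_0$. The disk is taken small enough that restriction gives $H^*(U)\cong H^*(X_0)$.

\section{\bf A first look: multiple points and nodes}\label{S2}

Nothing in this section is needed later, but it contains the whole mechanism.

\subsection{A multiple point}
Take $d=p=r=1$, with $\bar\pi$ given near $X_0$ by $s=x^m$. A cycle on $\cX$ is a unit $f$, and $\nu(s)$ lists the values of $\log f$ at the $m$ points of $X_s$. Subtracting the constant $\log f(0)$, which is the Abel--Jacobi invariant on $X_0$, leaves a function of size $O(|s|^{1/m})$ on $X_s$. So the limit is $\log f(0)$.

\subsection{A node}
Take $d=p=r=2$, with $X_0$ a nodal curve. The regulator is now represented on $U$ by a $1$-form $\theta$ whose differential is a holomorphic $2$-form. After subtracting a closed form and changing the representative, we may arrange that near a node $s=xy$ it has the shape
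\[
\theta=\phi_1\,y\,dx+\phi_2\,x\,dy+xy\,\phi_3 ,
\]
with $\phi_1,\phi_2$ smooth functions and $\phi_3$ a smooth $1$-form. On $X_s$ we have $y\,dx=-x\,dy$. At each point we use whichever expression has the smaller coefficient, and find that $\theta|_{X_s}$ is bounded by a constant times $\min(|x|,|y|)\le|s|^{1/2}$.

The shape of $\theta$ matters here. The form $dx\wedge d\bar y$ pulls back to zero on both branches of $X_0$, yet it is not small on the neck $|x|=|y|$ of $X_s$.

\section{\bf Hodge-theoretic picture: Regulators and their lifts}\label{S3}

In this section we fix definitions and record the results to be quoted. For a mixed Hodge structure (MHS) $H$ of negative weights, put
\[
J(H):=\mathrm{Ext}^1_{\mathrm{MHS}}(\QQ(0),H)=H_\CC/(F^0H_\CC+H_\QQ).
\]
For a projective variety $Z$, put $J^{p,r}(Z):=J(H^n(Z,\QQ(p)))$.

\subsection{The limit of a normal function}
Let $\cV$ be the variation of Hodge structure on $\VV=R^n\pi_*\QQ(p)$. It has weight $-r-1$, and $\cV/\cF^0$ has fibers $H^n(X_s,\CC)/F^p$. Let $T$ be the monodromy about $0$, and choose $\kappa\ge1$ with $T^\kappa$ unipotent. A hat will denote pullback under $s=t^\kappa$, and a subscript $e$ the canonical extension across $t=0$. We use the following from \cite[Thms.~4.12, 6.6]{Sc}.

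\medskip\noindent
{\bf (S)} {\it For a polarized variation of Hodge structure on a punctured disk with unipotent monodromy, the Hodge filtration extends to a filtration of the canonical extension by subbundles. Every holomorphic section of the canonical extension has Hodge norm $O(|\log|t||^\ell)$ as $t\to0$, for some $\ell$.}
\medskip

(The bound is stated in \cite{Sc} for flat sections $v$ on sectors. It passes to the frame $e^{-\frac{\log t}{2\pi i}N}v$ of the canonical extension because the monodromy logarithm $N$ is nilpotent.)

The fiber of $\hat\cV_e$ at $0$ is the limit MHS $V_{\lim}$. A single-valued flat section of $\cV$ over $\Delta^*$ extends to $\hat\cV_e$, and its value at $0$ is the corresponding vector of $\ker(T-I)\subset V_{\lim}$. In particular, restriction from $U$ to the fibers gives the map
\[
\fr^*:H^n(X_0,\QQ(p))\cong H^n(U,\QQ(p))\to\ker(T-I)\subset V_{\lim},
\]
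which is pullback by the Clemens retraction. As in \cite[\S5.3]{dA}, we put
\[
J^{p,r}_{\lim}:=V_{\lim,\CC}/\bigl(F^0+\ker(T^\kappa-I)_\QQ\bigr),
\]
and regard $J^{p,r}_{\mathrm{inv}}:=J(\ker(T-I))$ as the subgroup represented by $T$-invariant vectors. The map $J^{p,r}(X_0)\to J^{p,r}_{\lim}$ induced by $\fr^*$ is written $J(\fr^*)$.

An admissible normal function $\nu$ is an admissible extension of $\QQ(0)$ by $\cV$ \cite{Sa}. Let $\nu_\QQ$ be a flat rational lift of $1\in\QQ(0)$ to the pulled-back extension, and $\nu_F$ a holomorphic lift in $\cF^0$. Then $\nu_\QQ-\nu_F$ is a local holomorphic lift of $\hat\nu$ to $\hat\cV/\hat\cF^0$. Since the stalks of $\VV$ are countable and inject into $\cV/\cF^0$, every local holomorphic lift arises in this way from a unique $\nu_\QQ$.

The singularity $\sing_0(\nu)$ is the obstruction to choosing $\nu_\QQ$ single-valued. When it vanishes, $\Lim_0(\nu)$ is by definition the class of $(\nu_\QQ-\nu_F)(0)$, with $\nu_\QQ$ single-valued and $\nu_F$ chosen in the canonical extension \cite[\S\S5.2--5.3]{dA}. So the definitions give the following criterion.

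\medskip\noindent
$(\ast)$ {\it If $\hat\nu$ lifts to a holomorphic section $\tilde\nu$ of $\hat\cV_e/\hat\cF^0_e$ over the whole $t$-disk, then $\sing_0(\nu)=0$, and $\Lim_0(\nu)$ is the class of $\tilde\nu(0)$ in $J^{p,r}_{\lim}$.}

\subsection{Truncated de Rham cohomology}
For a complex manifold $M$, set
\[
L(M):=\HH^n(M,\Omega^{<p}).
\]
By the Dolbeault resolution, this is the $n$th cohomology of the complex of smooth forms modulo $F^p$. So an element is represented by a smooth $n$-form $\theta$ with $d\theta\in F^p$.

The analytic Deligne complex is $\QQ(p)_\cD=\mathrm{Cone}(\QQ(p)\to\Omega^{<p})[-1]$, and the same cone with $\CC$ in place of $\QQ(p)$ is quasi-isomorphic to $\Omega^{\ge p}$. Hence there is a natural commutative diagram with exact rows:
\begin{equation}\label{diag}
\vcenter{\xymatrix@C=1.2em{
H^n(M,\QQ(p))\ar[r]\ar[d] & L(M)\ar[r]^-{e}\ar@{=}[d] & \HH^{n+1}(M,\QQ(p)_\cD)\ar[r]^-{\cl}\ar[d]^{h} & H^{n+1}(M,\QQ(p))\ar[d]\\
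H^n(M,\CC)\ar[r] & L(M)\ar[r]^-{\delta} & \HH^{n+1}(M,\Omega^{\ge p})\ar[r] & H^{n+1}(M,\CC).
}}
\end{equation}

If $Y=\bigcup Y_i$ is a projective simple normal crossing (SNC) divisor, write $Y_I=\bigcap_{i\in I}Y_i$ and $Y^{[\ell]}=\coprod_{|I|=\ell+1}Y_I$. We define $L(Y)$ and \eqref{diag} for $Y$ by taking hypercohomology over the semi-simplicial manifold $Y^{[\bullet]}$. From \cite{De} (see also \cite[Chs.~3--5]{PS}) we need the following.

\medskip\noindent
{\bf (H)} {\it The cohomology of a complex variety carries a functorial MHS, with a functorial bigrading $\bigoplus I^{a,b}$ splitting $F$ and $W$. For $Z$ projective, $H^q(Z)$ has weights $\le q$. If moreover $Z$ is smooth or SNC, then $L(Z)=H^n(Z,\CC)/F^p$. For a smooth variety $M$ with a good compactification $M=\bar M\setminus D$, we have $F^pH^q(M,\CC)=\HH^q(\bar M,\Omega^{\ge p}(\log D))$.}
\medskip

Restricting logarithmic forms from $\bar M$ to $M$ thus gives a map
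\[
\lambda:F^pH^{n+1}(M,\CC)\to\HH^{n+1}(M,\Omega^{\ge p}),
\]
natural in the smooth variety $M$. Its composite with the map to $H^{n+1}(M,\CC)$ is the inclusion.

\subsection{The regulator}
We use only the formal properties of the regulator \cite{Be,Bl,Hu}; the formulas of \cite{KLM} and \cite[\S8]{KL} compute the same map. On a singular variety its source and target are defined by a hyperresolution, and so depend only on the reduced structure.

\medskip\noindent
{\bf (R)} {\it The regulator $H^{n+1}_\cM(Z,\QQ(p))\to H^{n+1}_\cD(Z,\QQ(p))$, from motivic to Deligne--Beilinson cohomology, commutes with pullback along morphisms of quasi-projective varieties. For $Z$ projective and $r>0$, its target is $J^{p,r}(Z)$ and it is the map $\AJ_Z$. For $Z$ smooth, its source is $\CH^p(Z,r)$, and its Betti component $\cl$ takes values in $\mathrm{Hom}_{\mathrm{MHS}}(\QQ(0),H^{n+1}(Z,\QQ(p)))\subset I^{p,p}H^{n+1}(Z,\CC)$.}
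\medskip

For smooth or SNC projective $Z$, the identification of $J^{p,r}(Z)$ with Deligne cohomology is induced by $e$. For any smooth variety $M$, restricting logarithmic forms maps Deligne--Beilinson cohomology naturally to $\HH^{n+1}(M,\QQ(p)_\cD)$ \cite[\S2]{EV}. If $\xi$ is the image of the regulator of $\Xi\in\CH^p(M,r)$, then by construction
\begin{equation}\label{comp}
\cl(\xi)=\cl(\Xi)\qquad\text{and}\qquad h(\xi)=\lambda(\cl(\Xi)).
\end{equation}

Finally, a class $v\in L(U^*)$ has restrictions $v_s\in L(X_s)$. They form a holomorphic section of $R^n\pi_*\Omega^{<p}_{U^*/\Delta^*}=\cV/\cF^0$. If $\xi$ comes from a cycle on $\cX^*$ and $\xi|_{U^*}=e(v)$, then by (R) this section is a single-valued lift of the normal function of the cycle.

\section{\bf From the singular fiber to the limit}\label{S4}

\subsection{Forms vanishing on a normal crossing divisor}\label{S4.1}
In this subsection and the next, assume that $Y:=(X_0)_{\mathrm{red}}$ is an SNC divisor. Its components may have any multiplicities in $X_0$. Each point of $Y$ is the origin of a chart in which
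\[
s=x_1^{m_1}\cdots x_k^{m_k},\qquad m_i\ge1 .
\]
For $J\subset\{1,\dots,k\}$, consider the holomorphic form
\[
\gamma_J:=x_1\cdots x_k\bigwedge_{i\in J}\frac{dx_i}{x_i}.
\]
These forms generate the differential ideal $\cK^\bullet:=\Omega^\bullet_U(\log Y)(-Y)$ of $\Omega^\bullet_U$, whose terms are locally free.

\begin{lemma}\label{ideal}
If $u\in L(U)$ restricts to zero in $L(Y)$, then $u$ is represented by a smooth form $\theta$ which in each such chart is a sum $\sum_J\gamma_J\wedge\phi_J$ with the $\phi_J$ smooth.
\end{lemma}

\begin{proof}
We first check that, for each $a$, the sequence
\begin{equation}\label{res}
0\to\cK^a\to\Omega^a_U\to\Omega^a_{Y^{[0]}}\to\Omega^a_{Y^{[1]}}\to\cdots
\end{equation}
is exact at the origin of a chart. To a monomial form $x^\alpha dx_B$ attach the set $P=\{i\le k:\alpha_i=0,\ i\notin B\}$. The monomial restricts nontrivially to $Y_I$ exactly when $I\subset P$. Sorting monomials by $P$ splits the stalk of $\Omega^a_U\to\Omega^a_{Y^{[0]}}\to\cdots$ into a finite direct sum. For $P\ne\emptyset$, the summand is a vector space tensored with the augmented cochain complex of the simplex on $P$, so it is acyclic. For $P=\emptyset$, it is the stalk of $\cK^a$. This proves \eqref{res}.

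It follows that $\HH^n(U,\cK^{<p})\to L(U)\to L(Y)$ is exact, so $u$ comes from $\HH^n(U,\cK^{<p})$. This group is computed by the global sections of the Dolbeault resolution $\cK^a\otimes_\cO\cA^{0,b}$ ($a<p$), where $\cA^{0,b}$ is the sheaf of smooth $(0,b)$-forms. Such sections have the required shape.
\end{proof}

Give $\cX$ the K\"ahler metric coming from a projective embedding, and the smooth fibers the induced metrics.

\begin{lemma}\label{small}
For $\theta$ as in Lemma \ref{ideal}, there is an $\epsilon>0$ such that the pointwise norm of $\theta|_{X_s}$ is $O(|s|^\epsilon)$, uniformly on $X_s$.
\end{lemma}

\begin{proof}
Work in a relatively compact part of a chart, and put $m=\sum m_i$. At a given point of $X_s$, choose $j\le k$ with $|x_j|$ least. Then $|x_j|\le|s|^{1/m}$. On $X_s$ we have $ds=0$, that is,
\[
\frac{dx_j}{x_j}=-\sum_{i\le k,\ i\ne j}\frac{m_i}{m_j}\,\frac{dx_i}{x_i}.
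\]
Substituting, we see that every $\gamma_J$ agrees on $X_s$ with a constant linear combination of the $\gamma_{J'}$ with $j\notin J'$. Each of these is $x_j$ times a holomorphic form on the chart. Hence the norm of $\theta|_{X_s}$ at our point is at most $C|x_j|\le C|s|^{1/m}$, with $C$ independent of the point and of $s$. Since $\bar\pi$ is proper, finitely many such open sets cover $X_s$ for all small $s$.
\end{proof}

\subsection{Limits in the normal crossing setting}
The estimate determines the limit of every class on $U$, whether or not it comes from a cycle.

\begin{prop}\label{key}
Let $u\in L(U)$, and let $c\in H^n(Y,\CC)$ be any lift of $u|_Y\in H^n(Y,\CC)/F^p$. Then $t\mapsto u_{t^\kappa}$ extends to a holomorphic section of $\hat\cV_e/\hat\cF^0_e$ whose value at $0$ is the class of $\fr^*c$.
\end{prop}

\begin{proof}
View $c$ in $H^n(U,\CC)$. Its image in $L(U)$ restricts to $u|_Y$ on $Y$, and on the smooth fibers it gives the flat section $\fr^*c$. Subtracting it from $u$, we may assume that $u|_Y=0$ and $c=0$. Represent $u$ by $\theta$ as in Lemma \ref{ideal}. The fibers $X_s$ all have the same volume, so Lemma \ref{small} gives
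\[
\|\theta|_{X_s}\|_{L^2}=O(|s|^\epsilon).
\]

Let $\omega$ be a holomorphic section of the dual bundle $(\hat\cV_e/\hat\cF^0_e)^\vee\subset(\hat\cV^\vee)_e$. For $s=t^\kappa\ne0$, Poincar\'e duality identifies $\omega(t)$ with a class in $F^{d-p}H^{2d-2-n}(X_s,\CC)$; let $\omega_t$ be its harmonic representative. On each Lefschetz summand, the $L^2$ norm of the harmonic representative is a constant multiple of the Hodge norm. So (S) gives
\[
\|\omega_t\|_{L^2}=O(|\log|t||^\ell).
\]

The form $\theta|_{X_s}$ differs from a closed representative of $u_s$ by an exact form and a form in $F^p$. Both integrate to zero against $\omega_t$: the first because $\omega_t$ is closed, the second because $\omega_t\in F^{d-p}$ and $\dim X_s=d-1$. By the Cauchy--Schwarz inequality,
\[
|\langle u_s,\omega(t)\rangle|=\Bigl|\int_{X_s}\theta\wedge\omega_t\Bigr|=O\bigl(|t|^{\kappa\epsilon}\,|\log|t||^\ell\bigr).
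\]
Letting $\omega$ run through a frame, we find that the coordinates of our section are holomorphic functions on the punctured disk which tend to $0$. Riemann's removable singularity theorem finishes the proof.
\end{proof}

\subsection{Limits for an arbitrary singular fiber}
We now drop the assumption on $X_0$, and write $\imath:X_0\hookrightarrow\cX$ for the inclusion.

\begin{thm}[{\cite[Thm.~5.2]{dA}}]\label{main}
Let $\Xi^*\in\CH^p(\cX^*,r)$ with $r>0$, and let $\nu(s)=\AJ_{X_s}(\Xi^*|_{X_s})$ be its normal function.
\begin{enumerate}
\item[(a)] If the residue of $\cl(\Xi^*)$ in
\[
H^{n+2}_{X_0}(\cX,\QQ(p))\cong H_{2(d-p)+r-1}(X_0,\QQ(p-d))
\]
vanishes, then $\sing_0(\nu)=0$ and $\Lim_0(\nu)\in J^{p,r}_{\mathrm{inv}}$.
\item[(b)] If $\Xi^*$ is the restriction of $\Xi\in\CH^p(\cX,r)$, then
\[
\Lim_0(\nu)=J(\fr^*)\bigl(\AJ_{X_0}(\imath^*\Xi)\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
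By the localization sequence, the hypothesis of (a) says that $\cl(\Xi^*)$ extends to a cohomology class on $\cX$. So both hypotheses survive pullback under an embedded resolution $g:\cX'\to\cX$ of $X_0$ which is an isomorphism over $\cX^*$. This changes neither $\nu$ nor $J^{p,r}_{\mathrm{inv}}$. Nor does it change the right-hand side of (b): writing $g_0:X_0'\to X_0$ for the map of special fibers, we have $\fr'^*\circ g_0^*=\fr^*$, and $\AJ$ commutes with $g_0^*$ by (R). We may therefore assume that $Y=(X_0)_{\mathrm{red}}$ is an SNC divisor.

The group $H^{n+1}(Y)\cong H^{n+1}(U)$ has weights $\le n+1<2p$, so its $I^{p,p}$ is zero. Consequently
\begin{equation}\label{wt}
\beta|_U=0\qquad\text{for every }\beta\in I^{p,p}H^{n+1}(\cX,\CC).
\end{equation}

(b) Let $\xi$ be the analytic Deligne class of $\Xi$. By \eqref{wt} we have $\cl(\xi)|_U=0$, so $\xi|_U=e(u)$ for some $u\in L(U)$. Choose $c\in H^n(Y,\CC)$ lifting $u|_Y$. By (R), the classes $u_s$ lift $\nu(s)$, and $c$ lifts $\AJ_{X_0}(\imath^*\Xi)$. Proposition \ref{key} and $(\ast)$ now give the formula.

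(a) Let $\xi$ be the analytic Deligne class of $\Xi^*$. Extend $\cl(\Xi^*)$ to $\cX$, and let $\beta$ be the $I^{p,p}$-component of the extension. (It need not be rational.) Since restriction respects the bigrading, $\beta|_{\cX^*}=\cl(\Xi^*)$. By \eqref{wt}, both $\cl(\xi)|_{U^*}$ and $\beta|_U$ vanish. The two rows of \eqref{diag} therefore provide $v\in L(U^*)$ and $u\in L(U)$ with
\[
\xi|_{U^*}=e(v),\qquad\lambda(\beta)|_U=\delta(u).
\]
Using \eqref{comp}, we obtain
\[
\delta(v)=h(\xi)|_{U^*}=\lambda(\beta)|_{U^*}=\delta(u|_{U^*}).
\]
So $v-u|_{U^*}$ is the image of a class $c'\in H^n(U^*,\CC)$, and $\nu$ has the single-valued lift
\[
v_s=u_s+c'|_{X_s}.
\]
The second term is a single-valued flat section. By Proposition \ref{key}, the first term extends across $t=0$ with value $\fr^*c$, for some $c\in H^n(Y,\CC)$. Both values at $0$ are represented by vectors in $\ker(T-I)$, and $(\ast)$ gives (a).
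\end{proof}

\subsection{Complements}

\begin{rem}
The proof also covers $r=0$, once the vanishing supplied by \eqref{wt} is made a hypothesis. For (b), assume that $\cl(\Xi)|_{X_0}=0$; nothing else changes. For (a), assume that $\cl(\Xi^*)|_{U^*}=0$. Then the residue vanishes, and we choose $\beta$ as before. Now $\beta|_U$ dies on $U^*$, so it comes from $H^{2p}_{X_0}(U)=H^{2p}_{X_0}(\cX)$. The maps $H^{2p}_{X_0}(\cX)\to H^{2p}(\cX)\to H^{2p}(X_0)$ are morphisms of MHS, so the preimage may be taken in $I^{p,p}$. Subtracting its image from $\beta$ arranges that $\beta|_U=0$, and the argument continues as above.
\end{rem}

\begin{rem}
In the situation of (b) we have also obtained a rate. The lift $u_s$ of $\nu(s)$ differs from the flat section $\fr^*c$ by $O(|s|^{1/m})$ in the quotient Hodge metric on $\cV/\cF^0$, where $m$ is the largest multiplicity of the resolved fiber at any of its points. The unit $f=1+x$ in the first example of \S\ref{S2} shows that this exponent cannot be improved in general.
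\end{rem}

\end{document}
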